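\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\D}{\Delta}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title[Powers of Stanley-Reisner ideals]{A short proof of the Trung--Tuan theorem\\ on powers of Stanley-Reisner ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stanley-Reisner ideal, symbolic power, nonface, Cohen-Macaulay ideal}
\subjclass{13F55, 13H10}

\begin{abstract}
Trung and Tuan characterized, for every $m\ge2$, the pure two-dimensional simplicial complexes $\D$ with $I_\D^{(m)}=I_\D^m$. We give a short proof of their theorem, based on a weighted inequality for nonfaces and a rule for removing one nonface from a monomial. It needs no Ramsey numbers and no enumeration of factorizations. We also obtain a shorter derivation of their list of the two-dimensional complexes for which $I_\D^m$ is Cohen-Macaulay. The same inequality shows that in any fixed dimension only finitely many complexes satisfy $I_\D^{(m)}=I_\D^m$ for some $m\ge2$, which answers a question of Trung and Tuan.
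\end{abstract}
\maketitle

\section*{Introduction}

Let $\D$ be a simplicial complex on $n$ vertices and $I_\D$ its Stanley-Reisner ideal. A power $I_\D^m$ can be Cohen-Macaulay only if it coincides with the symbolic power $I_\D^{(m)}$. This leads to the problem of deciding the equality $I_\D^{(m)}=I_\D^m$ for one given exponent $m\ge2$. It was solved by Minh and Trung \cite{MT1} in dimension one and by Trung and Tuan \cite{TT} for pure complexes of dimension two. In the latter case, if $n\ge6$, the answers for $m=2$, $m=3$ and $m\ge4$ are all different. Trung and Tuan went on to list the two-dimensional complexes for which $I_\D^m$ is Cohen-Macaulay. \smallskip

Some of these results have since been extended to all dimensions. Terai and Trung \cite{TeT} proved that for $m\ge3$ only complete intersections have $I_\D^m$ Cohen-Macaulay. Rinaldo, Terai and Yoshida \cite{RTY} characterized the equality $I_\D^{(2)}=I_\D^2$ by a condition on triples of nonfaces. Hoang and Trung \cite{HT} showed that the square of an edge ideal is Cohen-Macaulay exactly when the graph is triangle-free and Gorenstein, and such graphs with independence number three were listed in \cite{ON}. For the equality $I_\D^{(m)}=I_\D^m$ with $m\ge3$ in dimension two, we know of no proof besides the original one. \smallskip

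That proof first bounds $n$ by means of the Ramsey number $R(4,3)=9$. It then analyzes the Ramsey graphs on seven and eight vertices, and treats $n=6$ by listing the factorizations of a test monomial. The converse statements are checked case by case according to the support of a monomial, except that the cases of five vertices and of the $7$-cycle are quoted from other papers. \smallskip

In this paper we prove the full theorem of Trung and Tuan without these steps. Apart from the usual description of symbolic powers, the proof uses only K\"onig's matching theorem and the fact that a graph without odd cycles is bipartite. The method also settles the following problem, which is Question 1 of \cite{TT} and for which we have not found an answer in the literature. \smallskip

\noindent{\bf Question}. In a fixed dimension, do only finitely many complexes admit an exponent $m\ge2$ with $I_\D^{(m)}=I_\D^m$? \smallskip

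In Section 1 we prove a necessary and a sufficient condition for the equality, both valid in every dimension, and we answer the question positively. Each condition develops a device of \cite{TT}. There, several monomials are multiplied by a power of a nonface and their degrees are counted. We make this count once, with arbitrary weights on the vertices. Also, in the proof of \cite[Theorem 2.3]{TT}, a monomial is divided by a nonface of which every facet misses just one vertex. We ask for this property only inside the support of the monomial, so that the division can be continued to the end. \smallskip

In Section 2 we prove the theorem of Trung and Tuan, which consists of Theorems \ref{five}, \ref{second} and \ref{higher}. For $m\ge3$, two choices of weights show that the graph of the nonedges has no short odd cycle and no independent set of size four. A look at its shortest odd cycle then gives the classification. For $m=2$, the four conditions of \cite{TT} correspond to the four shapes of a generator of $I_\D^{(2)}$ which do not factor automatically. \smallskip

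In Section 3 we deduce the list of the complexes for which $I_\D^m$ is Cohen-Macaulay. All exponents $m\ge2$ are treated together, and the classification in dimension one is not needed.

\section{Two tests for symbolic powers}

Throughout, $\D$ is a simplicial complex on $[n]=\{1,\dots,n\}$ in which every vertex is a face. Thus every nonface has at least two vertices. For $S\subseteq[n]$ and a vector $\ba=(a_1,\dots,a_n)$ put
$$x_S=\prod_{i\in S}x_i,\qquad \overline S=[n]\setminus S,\qquad \ba(S)=\sum_{i\in S}a_i.$$
The ideal $I_\D$ of the polynomial ring $R=K[x_1,\dots,x_n]$ over a field $K$ is generated by the monomials $x_N$ of the nonfaces $N$. Its symbolic power $I_\D^{(m)}$ is the intersection of the ideals $(x_i\mid i\notin F)^m$ over the facets $F$. In other words (cf.\ \cite{HHT}),
\begin{equation}\label{member}
x^\ba\in I_\D^{(m)}\iff \ba(\overline F)\ge m\ \text{ for every face } F.
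\end{equation}

Our first test is a necessary condition. The weight of a set means the sum of the weights of its vertices.

\begin{Lemma}\label{weight}
Suppose that $I_\D^{(m)}=I_\D^m$, and let $1\le k\le m$. Let $W$ be a set of vertices such that every face misses at least $k$ of them. Give these vertices nonnegative weights with sum $w$. Then $W$ contains a nonface of weight at most $w/k$.
\end{Lemma}

\begin{proof}
The set $W$ is a nonface. Choose a nonface $N\subseteq W$ of least weight $r$. By \eqref{member}, $x_Wx_N^{m-k}$ lies in $I_\D^{(m)}=I_\D^m$. So it is divisible by the product of the monomials of $m$ nonfaces, all contained in $W$. Comparing weights gives $w+(m-k)r\ge mr$, that is, $r\le w/k$.
\end{proof}

This already answers the question of the introduction. The next result will not be used later.

\begin{Proposition}\label{finite}
If $I_\D^{(m)}=I_\D^m$ for some $m\ge2$, then $n$ is bounded by a function of $\dim\D$ alone.
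\end{Proposition}

\begin{proof}
Put $d=\dim\D+1$. If $n$ is large in terms of $d$, Ramsey's theorem \cite{Ra}, applied in turn to the subsets of size $2,\dots,d$, gives a set $U$ of $d+2$ vertices such that whether a subset of $U$ is a face depends only on its size. Let $r$ be the least size of a nonface in $U$, so that $2\le r\le d+1$. Take $W\subseteq U$ with $|W|=r+1$. Every face misses at least two vertices of $W$. By Lemma \ref{weight} with unit weights, $W$ contains a nonface of size at most $(r+1)/2<r$, a contradiction.
\end{proof}

Our second test is a sufficient condition. We call a nonface $N\subseteq S$ {\it tight in} $S$ if every face which is maximal among the faces contained in $S$ misses exactly one vertex of $N$.

\begin{Lemma}\label{peel}
Suppose that every nonface $S$ contains either $m$ disjoint nonfaces or a nonface which is tight in $S$. Then $I_\D^{(k)}=I_\D^k$ for all $k\le m$.
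\end{Lemma}

\begin{proof}
We use induction on $k$, the case $k=1$ being trivial. Let $x^\ba\in I_\D^{(k)}$. Its support $S$ is a nonface. If $S$ contains $m$ disjoint nonfaces, then $x^\ba\in I_\D^m\subseteq I_\D^k$. Otherwise write $x^\ba=x_Nx^\bb$ with $N$ tight in $S$. As $\bb$ vanishes outside $S$, it is enough to test \eqref{member} for $\bb$ on the maximal faces $F$ contained in $S$. For these, $\bb(\overline F)=\ba(\overline F)-1\ge k-1$. Hence $x^\bb\in I_\D^{(k-1)}=I_\D^{k-1}$ and $x^\ba\in I_\D^k$.
\end{proof}

There are two easy sources of tight nonfaces. The second is the notion of a good leaf from \cite{HHTZ}.

\begin{Lemma}\label{tight}
A nonface $N\subseteq S$ is tight in $S$ in each of the following cases:\par
{\rm (i)} $\D$ is pure of dimension $d-1$ and $N$ is one of $n-d$ disjoint nonfaces.\par
{\rm (ii)} The intersections of $N$ with the minimal nonfaces in $S$ form a chain.\par
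In particular, a nonface $S$ contains a tight nonface if it contains at most two minimal nonfaces, or if the minimal nonfaces in $S$ are the edges of a forest.
\end{Lemma}

\begin{proof}
(i) A facet misses $n-d$ vertices and at least one from each of the disjoint nonfaces. So it misses exactly one vertex of $N$. Every maximal face in $S$ is the intersection of $S$ with a facet.\par
(ii) Suppose that a maximal face $F$ in $S$ misses two vertices $u,v$ of $N$. There are minimal nonfaces $A\subseteq F\cup\{u\}$ and $B\subseteq F\cup\{v\}$. Then $u\in A\setminus B$ and $v\in B\setminus A$, so $A\cap N$ and $B\cap N$ are incomparable.\par
For the last statement, apply (ii) to any minimal nonface in $S$, respectively to an end edge of the forest.
\end{proof}

\section{Equality of the powers in dimension two}

In this section $\D$ is pure of dimension two. We denote by $G$ the graph on $[n]$ whose edges are the nonfaces of size two. Every face of $\D$ is an independent set of $G$. We abbreviate $\{1,2,3\}$ to $123$, and so on. For $n\le4$ the ideal $I_\D$ is zero or principal, and the equality holds for all exponents.

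\begin{Lemma}\label{partition}
Suppose that $[n]$ is the disjoint union of $n-3$ nonfaces and that $G$ has no triangle. Then $I_\D^{(m)}=I_\D^m$ for all $m\ge1$.
\end{Lemma}

\begin{proof}
Let $S$ be a nonface. If $S$ contains none of the $n-3$ parts, then $|S|\le3$. In this case $S$ contains at most two minimal nonfaces, because three would form a triangle of $G$. By Lemma \ref{tight}, $S$ therefore always contains a tight nonface, and Lemma \ref{peel} applies.
\end{proof}

\begin{Theorem}\label{five} \cite[Theorem 2.1]{TT}
Let $n=5$ and $m\ge2$. Then $I_\D^{(m)}=I_\D^m$ if and only if $[5]$ is the disjoint union of two nonfaces, necessarily of sizes two and three.
\end{Theorem}

\begin{proof}
The complements of the facets are the edges of a graph $H$, and the nonfaces are the sets which meet all edges of $H$. Assume that $I_\D^{(m)}=I_\D^m$. If $H$ has a cycle of length $2t+1$, give its vertices weight $1$ and all other vertices weight $0$. Every nonface then has weight at least $t+1$, contrary to Lemma \ref{weight} for $W=[5]$ and $k=2$. So $H$ is bipartite, and its two classes are nonfaces.\par
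Conversely, given such a partition, every facet misses exactly one vertex of each part. A triangle of $G$ would have two vertices in the same part, and a facet through its third vertex would miss both. Hence Lemma \ref{partition} applies.
\end{proof}

\begin{Theorem}\label{second} \cite[Theorem 2.2]{TT}
We have $I_\D^{(2)}=I_\D^2$ if and only if the following conditions hold for every numbering of the vertices:\par
{\rm (i)} $G$ has no triangle.\par
{\rm (ii)} If $123$, $124$, $134$ are nonfaces, so is one of $12$, $13$, $14$.\par
{\rm (iii)} If $123$, $124$, $134$, $234$ are nonfaces, then $1234$ is the disjoint union of two nonfaces.\par
{\rm (iv)} Every set of five vertices is the disjoint union of two nonfaces.
\end{Theorem}

\begin{proof}
Consider the monomials
$$x_1x_2x_3,\qquad x_1^2x_2x_3x_4,\qquad x_1x_2x_3x_4,\qquad x_1x_2x_3x_4x_5.$$
By \eqref{member}, the first lies in $I_\D^{(2)}$ exactly when $123$ is a triangle of $G$, the second and third exactly under the hypotheses of (ii) and (iii), and the last always. The first never lies in $I_\D^2$. Under these hypotheses, the other three lie in $I_\D^2$ exactly when the conclusions of (ii), (iii), (iv) hold. So (i)--(iv) say that all monomials of $I_\D^{(2)}$ of these four shapes lie in $I_\D^2$.\par
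It remains to show that any other minimal generator $x^\ba$ of $I_\D^{(2)}$ lies in $I_\D^2$. Let $S$ be its support and $T=\{i\mid a_i=1\}$. By \eqref{member} and minimality, all $a_i\le2$ and $|S|\le4$. As $x^\ba$ has none of the first three shapes, $|T|\le2$. Hence $x^\ba=x_Ax_B$, where each of $A,B$ is $S$ or $S\setminus\{i\}$ with $i\in T$. These sets are nonfaces by \eqref{member}.
\end{proof}

\begin{Theorem}\label{higher} \cite[Theorems 2.3, 2.5, 2.6]{TT}
Let $n\ge6$ and $m\ge3$. Then $I_\D^{(m)}=I_\D^m$ if and only if one of the following holds:\par
{\rm (i)} $n=6$, $G$ has three disjoint edges, and the graph of the edges of $\D$ has two disjoint triangles.\par
{\rm (ii)} $n=7$, $m=3$ and, for some numbering of the vertices,
$$I_\D=(x_1x_2,x_2x_3,x_3x_4,x_4x_5,x_5x_6,x_6x_7,x_7x_1).$$
In case {\rm (i)} the equality holds for all exponents, and in case {\rm (ii)} for all exponents up to $3$.
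\end{Theorem}

\begin{proof}
Assume that $I_\D^{(m)}=I_\D^m$. Lemma \ref{weight} gives two properties of $G$.\smallskip

(a) {\it $G$ has no cycle of length $2k-1$ with $2\le k\le m$.} Indeed, every face misses at least $k$ vertices of such a cycle. Unit weights would give a nonface with fewer than two vertices.\smallskip

(b) {\it Any four vertices contain an edge of $G$.} Give them weight $1$ and add two more vertices of weight $2$. Every face misses at least three of these six vertices, so they contain a nonface of weight at most $8/3$. It must consist of two vertices of weight $1$.\smallskip

Suppose that $G$ is bipartite. By (b) each class has at most three vertices. So $n=6$, and the classes are disjoint triangles in the graph of $\D$. By (b) again, no two vertices cover all edges of $G$. K\"onig's theorem now gives three disjoint edges, and (i) holds.\par

Otherwise let $C$ be a shortest odd cycle of $G$. It has no chord. Its length is at least $2m+1$ by (a) and at most $7$ by (b). So $m=3$, and we may take $C=(1,2,\dots,7)$. Suppose that there is a further vertex $v$. After a rotation of $C$, either $v$ is adjacent to $7$ or it has no neighbor on $C$. Since $G$ has no cycle of length $3$ or $5$, the set $\{v,1,3,6\}$ is then independent, contrary to (b). Thus $G=C$. The independent triples of $C$ are the sets $\{i,i+2,i+4\}$ modulo $7$. Each is the only one containing the edge $\{i,i+4\}$ of $\D$, so by purity each is a facet. This gives (ii).\smallskip

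Conversely, in case (i) the graph $G$ is bipartite and Lemma \ref{partition} applies. In case (ii), $[7]$ contains three disjoint nonfaces, and the minimal nonfaces in any smaller nonface are the edges of a forest. So Lemmas \ref{tight} and \ref{peel} apply with $m=3$.
\end{proof}

Theorems \ref{five} and \ref{higher} have the following immediate consequence.

\begin{Corollary}\label{descent} \cite[Corollary 2.7]{TT}
If $I_\D^{(m)}=I_\D^m$, then $I_\D^{(k)}=I_\D^k$ for all $k\le m$. If moreover $m\ge4$, this holds for all $k\ge1$.
\end{Corollary}

\section{Cohen-Macaulayness of ordinary powers}

We write $\lk u$ and $\st u$ for the link and the star of a vertex $u$ in $\D$. We shall use the following standard facts \cite[Chapter 5]{BH}. Shellable complexes and triangulated discs and spheres are Cohen-Macaulay, and so are the links and stars in a Cohen-Macaulay complex. A complex $\Gamma$ of positive dimension is connected if and only if $\depth K[\Gamma]\ge2$. By the exact sequence
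$$0\to K[\Gamma\cup\Gamma']\to K[\Gamma]\oplus K[\Gamma']\to K[\Gamma\cap\Gamma']\to0,$$
the union of two Cohen-Macaulay complexes of dimension two is therefore Cohen-Macaulay if their intersection is connected and has an edge. \smallskip

We also need Hochster's theorem \cite[Theorem 7.1]{Ho}: for a proper monomial ideal $J$, the depth of $R/J$ is the minimum of the depths of $R/\sqrt{J:f}$ over the monomials $f\notin J$. For $J=I_\D^{(m)}$ and $f=x^\ba$, this radical defines the complex $\D_\ba$ generated by the facets $F$ with $\ba(\overline F)<m$. Hence, for pure $\D$ (see also \cite{MT2}),
\begin{equation}\label{CM}
I_\D^{(m)}\text{ is Cohen-Macaulay}\iff\text{so is every nonempty }\D_\ba.
\end{equation}

The next lemma is essentially known \cite{MT1}, \cite{RTY}, and the diameter argument in its proof is taken from these papers.

\begin{Lemma}\label{links}
Let $\dim\D=2$ and let $I_\D^m$ be Cohen-Macaulay for some $m\ge2$. Then $\D$ is pure and connected and satisfies the conditions of Theorem \ref{second}. The link of each vertex is a path with at most two edges or a cycle of length at most five.
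\end{Lemma}

\begin{proof}
As $I_\D^m$ is unmixed, $\D$ is pure and $I_\D^{(m)}=I_\D^m$. So $I_\D^{(2)}=I_\D^2$ by Corollary \ref{descent}, and $\D=\D_{\mathbf 0}$ is connected by \eqref{CM}. No edge lies in three facets: if $123$, $124$, $125$ were facets, every nonface in $12345$ would contain two of $3,4,5$, contrary to Theorem \ref{second} (iv). Thus all degrees in the graph $\lk u$ are at most two.\par
Let $v,w$ be distinct vertices of $\lk u$ and take $x^\ba=(x_vx_w)^{m-1}$. The link of $u$ in $\D_\ba$ consists of the edges of $\lk u$ through $v$ or $w$. It is connected by \eqref{CM}. So $v$ and $w$ have distance at most two in $\lk u$, and the assertion follows.
\end{proof}

Besides cones and suspensions, three complexes occur in the classification. Their facets are
\begin{align*}
\Sigma_6:&\quad 124,\,134,\,234,\,126,\,236,\,135,\,156,\,356,\\
\Sigma_7:&\quad 124,\,134,\,234,\,125,\,136,\,237,\,156,\,257,\,367,\,567,\\
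\Sigma_8:&\quad 356,\,358,\,136,\,138,\,256,\,258,\,167,\,267,\,148,\,248,\,147,\,247.
\end{align*}
They are spheres. In fact, they arise by stellar subdivision of two triangles of a tetrahedron, of one triangle of an octahedron, and of one edge at a pole of the suspension of a $5$-cycle, respectively.

\begin{Theorem}\label{list} \cite[Section 3]{TT}
Let $\D$ have dimension two and $n\ge5$ vertices, and let $m\ge2$. Then $I_\D^m$ is Cohen-Macaulay if and only if, up to isomorphism, one of the following holds:\par
{\rm (A)} $\D$ is the cone over a $4$-cycle or the suspension of a $3$-cycle or a $4$-cycle.\par
{\rm (B)} $m=2$ and $\D$ is the cone over a $5$-cycle, the suspension of a $5$-cycle, or one of $\Sigma_6,\Sigma_7,\Sigma_8$.
\end{Theorem}

\begin{proof}
In this proof (i), (iii) and (iv) refer to Theorem \ref{second}, while degrees and adjacency refer to the graph of $\D$. Assume that $I_\D^m$ is Cohen-Macaulay. We use Lemma \ref{links} throughout. By connectedness, a subcomplex which contains the stars of all its vertices is $\D$ itself. \smallskip

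{\it Case 1: Some link is a path.} Suppose first that all links are paths. Since they are connected and $n>3$, some two facets share an edge, say $123$ and $124$. No further facet contains $1$ or $2$. So $\lk3$ and $\lk4$ are single edges and $n=4$, a contradiction. Hence there are adjacent vertices $u,v$ such that $\lk u$ is a cycle and $\lk v$ is a path. Then $v$ lies only in the two facets containing $uv$. So $v$ is an endpoint in the links of its two neighbors on $\lk u$, and these links are paths too. Going around $\lk u$ we find that $\D=\st u$, a cone over a cycle of length $4$ or $5$. \smallskip

From now on all links are cycles, of length $3$, $4$ or $5$. Note that a path on five vertices in a link must be closed by an edge. \smallskip

{\it Case 2: Some vertex has degree three.} This corresponds to the second case in the proof in \cite{TT}, whose use of (iii) we borrow. Let $124$, $134$, $234$ be facets. Then $123$ is a nonface because $n>4$. The edges $23$, $13$, $12$ lie in further facets, with third vertices $p_1,p_2,p_3\notin\{1,2,3,4\}$. If $p_2\ne p_3$, then $\lk1$ contains the path $(p_3,2,4,3,p_2)$, so $\{1,p_2,p_3\}$ is a facet. The same applies to the vertices $2$ and $3$.\par
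If the $p_i$ are all equal, $\D$ is the suspension of a $3$-cycle. If exactly two are equal, say $(p_1,p_2,p_3)=(6,5,6)$, we obtain $\Sigma_6$. If they are distinct, say $(p_1,p_2,p_3)=(7,6,5)$, we obtain all facets of $\Sigma_7$ except $567$. By (iii), every vertex outside $123$ forms a facet with an edge of $123$, so $n=7$. As $5$ lies in neither $\lk3$ nor $\lk4$, the path $(6,1,2,7)$ in $\lk5$ is closed by an edge. Thus $\D=\Sigma_7$. \smallskip

{\it Case 3: All degrees are four or five.} We claim that two vertices of degree four are adjacent. If not, their number $q$ is at most two by (i), so some vertex has degree five and $n\ge6$. The non-neighbors of a vertex are pairwise adjacent by (i), so there are at most four of them by (iv). Hence $n\le10$, and $n\le9$ if $q>0$. The sum $5n-q$ of the degrees is twice the number of edges and three times the number of facets. So $6$ divides $n+q\le11$. This forces $n=6$ and $q=0$, and then $G$ has no edge, contrary to (iv).\par

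Let $3$ and $5$ be adjacent vertices of degree four, lying in the facets $356$, $358$, $136$, $138$, $256$, $258$. The vertices called $1$ and $2$ are distinct, since $6$ does not have degree three. Both $\lk6$ and $\lk8$ contain the path $(1,3,5,2)$. Each of them closes it either by an edge or through one more vertex. Such a vertex is not $6$ or $8$, since $1$ does not have degree three.\par
If both links close the path in the same way, $\D$ is the suspension of a cycle of length $4$ or $5$. If not, we may assume that $\lk8$ closes it through a vertex $4$. If $\lk6$ closed it by an edge, $\lk1$ would contain $(2,6,3,8,4)$. Then $124$ would be a facet and $4$ would have degree three. So $\lk6$ closes it through another vertex $7$. Now $\lk1$ contains $(7,6,3,8,4)$ and $\lk2$ contains $(7,6,5,8,4)$. Hence $147$ and $247$ are facets, and $\D=\Sigma_8$. \smallskip

For $m\ge3$, Theorem \ref{higher} excludes the complexes in (B). Indeed, those with six vertices have a vertex adjacent to all others, and none of the remaining ones is defined by the edge ideal of a $7$-cycle. This proves the necessity. \smallskip

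Conversely, the complexes in (A) have the ideals
$$(x_1x_2,x_3x_4),\qquad (x_1x_2,x_3x_4x_5),\qquad (x_1x_2,x_3x_4,x_5x_6).$$
These are complete intersections, so all their powers are Cohen-Macaulay. Let $\D$ be one of the complexes in (B). For the cone, the minimal nonfaces are the edges of a $5$-cycle. For the suspension there is one more, disjoint from the others. For the remaining complexes they are listed below, each nonedge $uv$ being followed by the path $\lk u\cap\lk v$:
\begin{align*}
\Sigma_6:&\quad 123,\ \ 136,\ \ 25\,(1,6,3),\ \ 45\,(1,3),\ \ 46\,(1,2,3);\\
\Sigma_7:&\quad 123,\ \ 17\,(2,5,6,3),\ \ 26\,(1,5,7,3),\ \ 35\,(1,6,7,2),\\
&\quad 45\,(1,2),\ \ 46\,(1,3),\ \ 47\,(2,3);\\
\Sigma_8:&\quad 12\,(6,7,4,8),\ \ 68\,(1,3,5,2),\ \ 15\,(6,3,8),\ \ 23\,(6,5,8),\\
&\quad 46\,(1,7,2),\ \ 78\,(1,4,2),\ \ 34\,(1,8),\ \ 37\,(1,6),\ \ 45\,(2,8),\ \ 57\,(2,6).
\end{align*}
In all five complexes, three or more minimal nonfaces which meet pairwise are edges of $G$ through a common vertex. So Lemmas \ref{tight} and \ref{peel} give $I_\D^{(2)}=I_\D^2$.\smallskip

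It remains to verify \eqref{CM} for $m=2$, along the lines of \cite{MT2} and \cite{TT}. Let $\D_V$ be generated by the facets which miss at most one vertex of $V$. A nonempty $\D_\ba$ is the star of $\{i\mid a_i\ge2\}$ in $\D_V$, where $V=\{i\mid a_i=1\}$. So it suffices to show that every nonempty $\D_V$ is Cohen-Macaulay. If $|V|\le1$, then $\D_V=\D$ is a disc or a sphere. If $|V|\ge4$, then $\D_V$ consists of triangles on four vertices and is shellable.\par

Let $|V|=3$. If $V$ is not a facet, there is a vertex $t\notin V$ which forms a facet with every edge of $\D$ in $V$. This follows from purity if $V$ contains one edge, and from the fact that the links have diameter at most two if $V$ contains two edges. If it contains three, take $t=4$ for $V=123$ and $t=5$ for $V=136$. Now list the facets of $\D_V$ beginning with $V$, if it is a facet, and otherwise with those containing $t$. This is a shelling. Indeed, two facets with the same vertex outside $V$ share an edge, any other two meet inside $V$, and the initial facets contain all edges of $\D$ in $V$.\par

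Finally let $V=uv$, so that $\D_V=\st u\cup\st v$. We need $\st u\cap\st v$ to be connected and to have an edge. If $uv$ is an edge of $\D$, any other vertex $w$ of this intersection is joined to $uv$ inside it, either by the facet $uvw$ or through the vertex $t$ just found for $uvw$. If $uv$ is a nonedge, the intersection is $\lk u\cap\lk v$. For the $\Sigma_i$ it is the path listed above. For the cone and the suspension it is a path with one or two edges or the $5$-cycle. This completes the proof.
\end{proof}

Since the three ideals in (A) are complete intersections, we also recover the last result of \cite{TT}.

\begin{Corollary}
Let $\dim\D=2$, $n\ge5$ and $m\ge3$. Then $I_\D^m$ is Cohen-Macaulay if and only if $I_\D$ is a complete intersection.
\end{Corollary}

\begin{thebibliography}{HHTZ}

\bibitem[BH]{BH} W. Bruns and J. Herzog, {\it Cohen-Macaulay rings}, revised edition, Cambridge University Press, 1998.

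\bibitem[HHT]{HHT} J. Herzog, T. Hibi and N. V. Trung, Symbolic powers of monomial ideals and vertex cover algebras, Adv. Math. 210 (2007), 304--322.

\bibitem[HHTZ]{HHTZ} J. Herzog, T. Hibi, N. V. Trung and X. Zheng, Standard graded vertex cover algebras, cycles and leaves, Trans. Amer. Math. Soc. 360 (2008), 6231--6249; arXiv:math/0606357.

\bibitem[HT]{HT} D. T. Hoang and T. N. Trung, A characterization of triangle-free Gorenstein graphs and Cohen-Macaulayness of second powers of edge ideals, arXiv:1508.07713.

\bibitem[Ho]{Ho} M. Hochster, Cohen-Macaulay rings, combinatorics, and simplicial complexes, in: {\it Ring theory II}, Lecture Notes in Pure and Appl. Math. 26, Dekker, 1977, 171--223.

\bibitem[MT1]{MT1} N. C. Minh and N. V. Trung, Cohen-Macaulayness of powers of two-dimensional squarefree monomial ideals, J. Algebra 322 (2009), 4219--4227; arXiv:1003.2149.

\bibitem[MT2]{MT2} N. C. Minh and N. V. Trung, Cohen-Macaulayness of monomial ideals and symbolic powers of Stanley-Reisner ideals, Adv. Math. 226 (2011), 1285--1306; arXiv:1003.2152.

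\bibitem[ON]{ON} M. R. Oboudi and A. Nikseresht, Some combinatorial characterizations of Gorenstein graphs with independence number less than four, arXiv:1911.11406.

\bibitem[Ra]{Ra} F. P. Ramsey, On a problem of formal logic, Proc. London Math. Soc. 30 (1930), 264--286.

\bibitem[RTY]{RTY} G. Rinaldo, N. Terai and K. Yoshida, On the second powers of Stanley-Reisner ideals, arXiv:1203.1969.

\bibitem[TeT]{TeT} N. Terai and N. V. Trung, Cohen-Macaulayness of large powers of Stanley-Reisner ideals, Adv. Math. 229 (2012), 711--730; arXiv:1009.0833.

\bibitem[TT]{TT} N. V. Trung and T. M. Tuan, Equality of ordinary and symbolic powers of Stanley-Reisner ideals, J. Algebra 328 (2011), 77--93; arXiv:1009.0828. Statement numbers refer to the arXiv version.

\end{thebibliography}

\end{document}
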